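\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\numberwithin{equation}{section}

\title[A one-sided Hopf lemma for the regional fractional Laplacian]{A Hopf lemma for the regional fractional Laplacian under a one-sided condition on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that nontrivial nonnegative distributional super-solutions of $(-\Delta)^s_\Omega u=c(x)u$ are bounded below by a multiple of $\dist(x,\partial\Omega)^{(2s-1)^+}$, for every $s\in(0,1)$. The set $\Omega$ is only required to satisfy a uniform interior ball condition, or its Dini version, and $c$ may be singular. For $s>1/2$ we show that the Dini condition cannot be relaxed, even for convex sets. Uniformity cannot be dropped either: in contrast with the Laplacian and the fractional Laplacian, the Hopf lemma fails in a Lipschitz domain having an interior ball at every boundary point.
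\end{abstract}

\maketitle

{\footnotesize
\begin{center}
\textit{Keywords:} regional fractional Laplacian, Hopf lemma, interior ball condition, Dini condition, distributional super-solution.
\end{center}
}

\section{Introduction and main results}

Let $s\in(0,1)$ and $N\geq2$, and let $\Omega\subset\R^N$ be a bounded open set. Write $\delta_\Omega=\dist(\cdot,\partial\Omega)$. With the usual normalization constant $c_{N,s}$, the regional fractional Laplacian is
\[
(-\Delta)^s_\Omega u(x)=P.V.\int_\Omega\big(u(x)-u(y)\big)\,k(x-y)\,dy,\qquad k(w)=\frac{c_{N,s}}{|w|^{N+2s}}.
\]
This paper is about the boundary growth of super-solutions of
\begin{equation}\label{eq}
(-\Delta)^s_\Omega u=c(x)u\qquad\text{in }\Omega.
\end{equation}

Abatangelo, Fall and Temgoua \cite{AFT} obtained the Hopf-type bound $u\geq\eps_0\delta_\Omega^{2s-1}$ for $s>1/2$ and $\Omega$ of class $C^{1,1}$. They consider pointwise or weak super-solutions with $c\in L^\infty(\Omega)$, and locally bounded weak super-solutions with $c\in L^q(\Omega)$, $q>N/(2s)$. Their barrier is the torsion function, whose behaviour goes back to \cite{BBC,CK}. The rate $\delta_\Omega^{2s-1}$ is also known in some less regular sets, see Guan \cite{Guan} and Fall \cite{Fall}. The furthest result we know of is due to Cho and Song \cite{CS1}. They proved two-sided heat kernel estimates for $(-\Delta)^s_\Omega$, $s>1/2$, in $C^{1,\mathrm{Dini}}$ open sets, and these yield the Hopf lemma in such sets for bounded $c$. In all these works the rate is obtained by controlling the boundary from both sides.

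For the Laplacian, and for the fractional Laplacian \cite{GS}, an interior ball is enough. For translation invariant nonlocal operators, Dini-type conditions are studied in \cite{CS2,GR}, and \cite{CS2} proves the optimality of the Dini condition for stable operators with zero exterior data. The classical interior ball argument does not carry over to the regional operator. Indeed, if $v\geq0$ vanishes outside a ball $B\subset\Omega$, then
\[
(-\Delta)^s_\Omega v(x)=(-\Delta)^s_Bv(x)+v(x)\int_{\Omega\setminus B}k(x-y)\,dy\qquad\text{for }x\in B.
\]
The last term has the wrong sign for a sub-solution, and it can be of the critical size $v\,\delta_B^{-2s}$. We show that this obstruction is real, and that it disappears when the interior condition is uniform.

A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes only at $0$. It is a \emph{Dini modulus} if $\int_0^1\omega(r)\,dr/r<\infty$. A bounded open set is of class $C^{1,\omega}$ if near each boundary point it is the epigraph of a function whose gradient has modulus of continuity $C\omega$.

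\begin{defi}\label{def:int}
The set $\Omega$ satisfies the \emph{uniform interior $C^{1,\omega}$ condition} if there is a bounded open set $P$ of class $C^{1,\omega}$ such that every $x\in\Omega$ lies in the closure of a congruent copy of $P$ contained in $\Omega$.
\end{defi}

\begin{remark}
Every $C^{1,\omega}$ set qualifies, with $P=\Omega$. So does every bounded union of balls of a fixed radius. Thus $\Omega$ may be disconnected and may have re-entrant corners, inward cusps, slits and isolated boundary points. If $\Omega$ is the interior of its closure and each boundary point is touched by an interior ball of a fixed radius, then $\overline\Omega$ is a union of closed balls of a common radius by \cite{NST}. So Definition~\ref{def:int} holds in that case too.
\end{remark}

\begin{defi}\label{def:super}
A function $u\in L^1(\Omega)$ is a \emph{distributional super-solution} of \eqref{eq} if $cu\in L^1_{loc}(\Omega)$ and
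\[
\int_\Omega u\,(-\Delta)^s_\Omega\psi\geq\int_\Omega cu\psi\qquad\text{for all }\psi\in C^\infty_c(\Omega),\ \psi\geq0.
\]
We say that $u\geq0$ on $\partial\Omega$ if, for every $\sigma>0$, we have $u\geq-\sigma$ a.e.\ outside some compact subset of $\Omega$.
\end{defi}

The pointwise and weak super-solutions of \cite{AFT} are distributional ones. Our assumption on the potential is
\begin{equation}\label{morrey}
\int_{B_r(x)}c^-\leq r^{N-2s}\,\omega(r)\qquad\text{whenever }B_{2r}(x)\subset\Omega.
\end{equation}
It holds with a Dini modulus if $c^-\in L^q(\Omega)$ for some $q>N/(2s)$. It also holds with a Dini modulus if $c^-\leq\widetilde\omega(\delta_\Omega)\delta_\Omega^{-2s}$ and $\widetilde\omega$ is a Dini modulus. Here are our main results.

\begin{thm}[Hopf lemma]\label{thm:hopf}
Let $s\in(0,1)$ and let $\omega$ be a Dini modulus. If $s=1/2$, assume also that $\int_0^1\omega(r)|\log r|\,dr/r<\infty$. Let $\Omega$ satisfy the uniform interior $C^{1,\omega}$ condition, let $c$ satisfy \eqref{morrey}, and let $u$ be a distributional super-solution of \eqref{eq}.
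\begin{enumerate}[label=(\roman*)]
\item If $c\leq0$ in $\Omega$ and $u\geq0$ on $\partial\Omega$, then $u\geq0$ a.e.\ in $\Omega$.
\item If $u\geq0$ a.e.\ in $\Omega$, then either $u=0$ a.e., or there is $\eps_0>0$ such that
\begin{equation}\label{hopf}
u\geq\eps_0\,\delta_\Omega^{(2s-1)^+}\qquad\text{a.e.\ in }\Omega.
\end{equation}
\end{enumerate}
\end{thm}

For weak super-solutions whose boundary sign is understood in the sense of traces, nonnegativity follows by testing with $u^-$ as in \cite{AFT}, and then (ii) applies. The exponent in \eqref{hopf} is attained by the torsion function of a ball when $s>1/2$, and by constants when $s\leq1/2$.

\begin{thm}[Interior balls without uniformity are not enough]\label{thm:ball}
Let $s\in(1/2,1)$. There is a bounded Lipschitz domain $\Omega$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $0\in\partial\Omega$, the boundary is $C^{1,1}$ away from $0$, and $B_1\cap\{x_N>0\}\subset\Omega$. In particular, every boundary point has an interior ball.
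\item There are $\gamma>2s-1$ and a distributional super-solution $u\in C(\overline\Omega)$ of \eqref{eq}, with $c=0$, such that $0<u(x)\leq C|x|^\gamma$ in $\Omega$.
\end{enumerate}
Hence $u/\delta_\Omega^{2s-1}\to0$ along the inner normal at $0$.
\end{thm}

\begin{thm}[Optimality of the Dini condition]\label{thm:dini}
Let $s\in(1/2,1)$ and let $\omega$ be a modulus which is not Dini. In each of the following situations, \eqref{eq} has a positive distributional super-solution $u\in C(\overline\Omega)$ such that $u/\delta_\Omega^{2s-1}\to0$ along the inner normal at some boundary point:
\begin{enumerate}[label=(\roman*)]
\item $c=0$ and $\Omega$ is a suitable bounded convex domain of class $C^{1,\omega}$;
\item $\omega(r)/\sqrt r$ is nonincreasing, $c=-\omega(\delta_\Omega)\delta_\Omega^{-2s}$, and $\Omega$ is a suitable bounded convex domain of class $C^{1,1}$.
\end{enumerate}
\end{thm}

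We now describe the proof of Theorem~\ref{thm:hopf}. At small scales $\Omega$ resembles a union of half-spaces, that is, the complement of a convex set. Our barrier is built from all the interior copies of $P$ at once, and it rests on the following inequality.

\begin{prop}[Distance from a convex set]\label{prop:convex}
Let $s\in(1/2,1)$ and let $K\subsetneq\R^N$ be nonempty, closed and convex. Then
\[
(-\Delta)^s_{\R^N\setminus K}\,\dist(\cdot,K)^{2s-1}\leq0\qquad\text{in }\R^N\setminus K.
\]
\end{prop}

Equality holds both for a half-space and for a hyperplane. The proof is a reflection argument. The statement may be compared with the superharmonicity of $\delta_\Omega^s$ inside convex sets for the restricted fractional Laplacian, due to Brasco and Cinti \cite{BC}. To pass from the convex model to $\Omega$, we correct a power of the distance by an integral of $\omega$. This device is classical, and nonlocal versions of it appear in \cite{CS1,CS2}. The potential is absorbed by a superposition of truncated Riesz kernels, so that no Green function estimate is needed.

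The range $s\leq1/2$ comes at little extra cost, and we do not claim that our hypotheses are optimal there. In that range the censored process does not reach a Lipschitz boundary \cite{BBC}; see also \cite{CW}. The domain in Theorem~\ref{thm:ball} has a large Lipschitz constant, and we do not know whether such an example can be of class $C^1$.

Section~\ref{sec:prel} contains the tools we need. Proposition~\ref{prop:convex} is proved in Section~\ref{sec:convex}, Theorem~\ref{thm:hopf} in Section~\ref{sec:hopf}, and Theorems~\ref{thm:ball} and~\ref{thm:dini} in Section~\ref{sec:opt}.

\section{Preliminaries}\label{sec:prel}

Throughout, $\beta=2s-1$, $b=\beta^+$, and $L_D=-(-\Delta)^s_D$ for an open set $D$. The letters $C$ and $c_0$ stand for large and small positive constants which may change from line to line. For functions extended by zero outside $D$,
\[
(-\Delta)^s_D=(-\Delta)^s-\kappa_D\quad\text{in }D,\qquad\kappa_D(x)=\int_{\R^N\setminus D}k(x-y)\,dy\leq C\delta_D(x)^{-2s}.
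\]
If $O\subset\Omega$ is open, an inequality for $(-\Delta)^s_\Omega v$ in $\cD'(O)$ is understood as in Definition~\ref{def:super}, with $\psi\in C^\infty_c(O)$.

Let $v\in L^1(\Omega)$ be locally semiconvex in $O$. Then $L_\Omega v(x)$ exists in $(-\infty,+\infty]$ for every $x\in O$, and a pointwise inequality $L_\Omega v\geq f$ with $f\in L^1_{loc}(O)$ also holds in $\cD'(O)$. This follows from Fatou's lemma: the operators with kernel $k\one_{|w|>\eps}$ are symmetric, and their values on $v$ are bounded below locally in $O$, uniformly in $\eps$. We use this fact, and its semiconcave counterpart, without further mention.

\begin{lemma}[Comparison]\label{lem:comp}
Let $O\subset\Omega$ be open, $z\in L^1(\Omega)$ and $f\in L^1_{loc}(O)$. Suppose that $(-\Delta)^s_\Omega z\leq f$ in $\cD'(O)$, that $f\leq0$ a.e.\ on $O\cap\{z>0\}$, and that $z\leq0$ a.e.\ outside a compact set $K\subset O$. Then $z\leq0$ a.e.\ in $\Omega$.
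\end{lemma}

\begin{proof}
We use Kato's argument. We have $(-\Delta)^sz\leq f_1:=f+\kappa_\Omega z$ in $\cD'(O)$. Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $0\leq\Theta'\leq1$. On compact subsets of $O$, the mollifications satisfy $(-\Delta)^s\Theta(z_\eps)\leq\Theta'(z_\eps)(f_1)_\eps$. Letting $\eps\to0$ and then $\Theta'\to\one_{(0,\infty)}$, we get $(-\Delta)^sz^+\leq\one_{\{z>0\}}f_1\leq\kappa_\Omega z^+$. Hence $(-\Delta)^s_\Omega z^+\leq0$ in $\cD'(O)$. Test this with $\psi\in C^\infty_c(O)$ such that $0\leq\psi\leq1$ and $\psi=1$ on $K$. Since $(-\Delta)^s_\Omega\psi>0$ on $K$, it follows that $z^+=0$.
\end{proof}

\begin{lemma}[A truncated fundamental super-solution]\label{lem:kernel}
There is a function $\Gamma$ supported in $B_1$, with $0\leq\Gamma(w)\leq C|w|^{2s-N}$, which has the following property. If $\Gamma_r(w)=r^{2s-N}\Gamma(w/r)$ and $B_{2r}(y)\subset\Omega$, then
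\[
(-\Delta)^s_\Omega\Gamma_r(\cdot-y)\geq\mathrm{Dirac}_y-\frac{Cr^{2s}}{(r+|\cdot-y|)^{N+2s}}\qquad\text{in }\cD'(\Omega).
\]
\end{lemma}

\begin{proof}
Let $I_\alpha$ be the Riesz kernel of order $\alpha$, a positive multiple of $|w|^{\alpha-N}$, and let $\sigma=\min\{s,1-s\}$. Take a cut-off $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$, and set $\Gamma=\chi\,(I_{2s}+I_{2s+\sigma})$. Then $(-\Delta)^s\Gamma=\mathrm{Dirac}_0+I_\sigma+O(1)$, and $|(-\Delta)^s\Gamma|\leq C|w|^{-N-2s}$ for $|w|\geq2$. Since $\sigma<2s$, for every $A>0$ we have
\[
(-\Delta)^s\Gamma\geq\mathrm{Dirac}_0+A\,\Gamma-C_A(1+|w|)^{-N-2s}.
\]
Choose $A=\int_{|w|>1}k$, so that $\kappa_\Omega\leq Ar^{-2s}$ in $B_r(y)$, and rescale.
\end{proof}

For $\theta\in[0,1]$, $t>0$ and a function $F$ on $(0,\infty)$, define
\[
A_\theta F(t)=c_{1,s}\,P.V.\int_0^\infty\big(F(\tau)-F(t)\big)\Big(\frac1{|t-\tau|^{1+2s}}+\frac{\theta}{(t+\tau)^{1+2s}}\Big)\,d\tau.
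\]
Recall that $\int_{\R^{N-1}}k(\xi,\tau)\,d\xi=c_{1,s}|\tau|^{-1-2s}$. So $A_0$ is the action of $L_H$ on functions of $x_N$, where $H=\{x_N>0\}$. Likewise, $A_1$ corresponds to functions of $|x_N|$ on the complement of a hyperplane.

\begin{lemma}[One-dimensional profiles]\label{lem:1d}
Let $F'(\tau)=\tau^{\beta-1}g(\tau)$, with $g$ bounded, nondecreasing and locally Lipschitz on $(0,\infty)$. Then
\[
A_\theta F(t)\geq\frac{c_{1,s}}{8t}\big(g(t)-g(t/2)\big)\qquad\text{for all }\theta\in[0,1].
\]
Moreover, for $s>1/2$ and $\gamma\in(0,1)$,
\begin{equation}\label{power}
L_Hx_N^\gamma=\mathcal C(\gamma)\,x_N^{\gamma-2s},
\end{equation}
where $\mathcal C$ is continuous and $\mathcal C(\gamma)$ has the sign of $\gamma-\beta$.
\end{lemma}

\begin{proof}
Change variables to $t\tau$ on $(0,t)$ and to $t/\tau$ on $(t,\infty)$. This gives
\[
A_\theta F(t)=\frac{c_{1,s}}t\int_0^1\Big(\frac1{(1-\tau)^{1+2s}}+\frac\theta{(1+\tau)^{1+2s}}\Big)\int_\tau^1\sigma^{\beta-1}\big(g(t\sigma/\tau)-g(t\sigma)\big)\,d\sigma\,d\tau.
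\]
The integrand is nonnegative, and it is at least $g(t)-g(t/2)$ on $\{0<\tau<\sigma<1/2\}$. The same identity with $g(\tau)=\gamma\tau^{\gamma-\beta}$ gives \eqref{power}.
\end{proof}

\begin{lemma}[Regularized distance]\label{lem:reg}
Let $P$ be a bounded open set of class $C^{1,\omega}$. There is a function $h\in C^1(\R^N)$, smooth off $\partial P$ and equal to $-1$ outside a compact set, with the following properties. It is positive in $P$ and negative outside $\overline P$, $|h|$ is comparable to $\min\{\dist(\cdot,\partial P),1\}$, and
\begin{equation}\label{reg}
|\nabla h(x)-\nabla h(y)|\leq C\omega(|x-y|),\qquad\big||\nabla h|-1\big|\leq C\omega(|h|),\qquad|D^2h|\leq C\frac{\omega(h)}h\ \text{ in }P.
\end{equation}
\end{lemma}

\begin{proof}
This is Whitney's construction \cite[Chapter VI]{Stein}. The inner unit normal $n$ satisfies
\[
|n(z)-n(z')|\leq C\omega(|z-z'|),\qquad|n(z)\cdot(z-z')|\leq C|z-z'|\,\omega(|z-z'|).
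\]
Let $(\psi_j)$ be a Whitney partition of unity of $\R^N\setminus\partial P$, and let $z_j\in\partial P$ be nearest to the support of $\psi_j$. Put $\tilde h(y)=\sum_j\psi_j(y)\,n(z_j)\cdot(y-z_j)$, and $\tilde h=0$ on $\partial P$.

Let $z\in\partial P$ be nearest to $y$ and let $\sigma=|y-z|$, so that $n(z)\cdot(y-z)=\pm\sigma$. The derivatives of order $l\leq2$ of $\tilde h-n(z)\cdot(\cdot-z)$ at $y$ are $O(\sigma^{1-l}\omega(\sigma))$. This gives all the assertions near $\partial P$. For the first bound in \eqref{reg}, use $l=2$ if $|x-y|\leq\sigma/2$ and $l=1$ otherwise. Finally, glue $\tilde h$ to the constants $\pm1$ by a cut-off supported near $\partial P$.
\end{proof}

\section{Proof of the inequality for the distance from a convex set}\label{sec:convex}

In this section $\ell=\sup_i\ell_i$ is a finite-valued supremum of affine functions whose gradients have a common length $m>0$. We fix a point $x$ such that $t:=\ell(x)>0$, and we assume that one member $\ell_0$ of the family satisfies $\ell_0(x)=t$. We set
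\[
d\mu=k(x-y)\,dy,\qquad S_\tau=\{\ell_0<\tau<\ell\}\quad\text{for }\tau\geq0.
\]

\begin{lemma}[Reflection inequality]\label{lem:refl}
For every $\tau>0$ we have $\mu(S_\tau)\geq\big(\frac t{t+\tau}\big)^{2s}\mu(S_0)$.
\end{lemma}

\begin{proof}
By translation and scaling we may assume that $x=0$ and $t=m=1$. The function $\ell$ is the supremum of a countable subfamily, so by monotone convergence we may also assume that the family is finite. Put
\[
p_i=\ell_i(0)\leq p_0=1,\qquad a_i=\frac{\tau(1+p_i)}{1+\tau}\leq a_0,\qquad f_i=a_i-\ell_i.
\]
Then
\[
T:=\frac1{1+\tau}S_\tau=\{\ell_0<a_0\}\cap\bigcup_i\{f_i<0\},\qquad\mu(T)=(1+\tau)^{2s}\mu(S_\tau).
\]
So it suffices to find an injective piecewise isometry $R:S_0\setminus T\to T\setminus S_0$ with $|Rw|\leq|w|$.

Let $w\in S_0\setminus T$. Then $f_i(w)\geq0$ for all $i$, and $\ell_j(w)>0$ for some $j$. Therefore $0\leq f_j(w)<a_j\leq a_0$. Let $i=i(w)$ be the first index minimizing $f_i(w)$ among those with $a_i>0$, that is, with $p_i>-1$. We have
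\begin{equation}\label{sides}
\ell_0(w)<0\leq f_i(w)<a_0,\qquad f_i(0)=\frac{\tau-p_i}{1+\tau}<1=\ell_0(0).
\end{equation}
Hence $\{f_i=\ell_0\}$ is a hyperplane which strictly separates $w$ from $0$. Let $Rw$ be the reflection of $w$ across it. Then $|Rw|<|w|$. Since $\nabla f_i$ and $\nabla\ell_0$ have equal length, the reflection exchanges $f_i$ and $\ell_0$. So
\[
\ell_0(Rw)=f_i(w)\in[0,a_0),\qquad f_i(Rw)=\ell_0(w)<0,
\]
and thus $Rw\in T\setminus S_0$.

It remains to prove injectivity. Suppose that $Rw=R\tilde w=\zeta$, and let $i=i(w)$ and $j=i(\tilde w)$. Write $n=\nabla\ell_0$, $n_i=\nabla f_i$ and $n_j=\nabla f_j$. These are unit vectors, and $n_i,n_j\neq n$. By \eqref{sides},
\[
w=\zeta+\sigma(n_i-n),\qquad\tilde w=\zeta+\tilde\sigma(n_j-n),\qquad\text{with }\sigma,\tilde\sigma>0.
\]
By symmetry we may assume that $\sigma\leq\tilde\sigma$. The choice of $i$ gives $f_j(w)\geq f_i(w)=\ell_0(\zeta)=f_j(\tilde w)$. Consequently,
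\[
0\leq n_j\cdot(w-\tilde w)=-(\tilde\sigma-\sigma)(1-n\cdot n_j)-\sigma(1-n_i\cdot n_j).
\]
This forces $\sigma=\tilde\sigma$ and $n_i=n_j$, so $w=\tilde w$.
\end{proof}

\begin{prop}\label{prop:model}
Let $F:\R\to[0,\infty)$ be continuous and nondecreasing, zero on $(-\infty,0]$, and $C^{1,1}$ near $t$. Assume that $F(\tau)=O(\tau^a)$ at infinity for some $a<2s$. Let $D=\{\ell>0\}$. Then there is $\theta\in[0,1]$ such that
\[
L_D(F\circ\ell)(x)\geq m^{2s}A_\theta F(t).
\]
\end{prop}

\begin{proof}
Replacing $F$ by $F(m\,\cdot)$ and $\ell$ by $\ell/m$, we may assume that $m=1$. Let $D_0=\{\ell_0>0\}$. Almost everywhere,
\[
\one_D\big(F(\ell)-F(t)\big)=\one_{D_0}\big(F(\ell_0)-F(t)\big)+\int_0^\infty\one_{S_\tau}\,dF(\tau)-F(t)\one_{S_0}.
\]
Since $S_0\subset\{\ell_0<0\}$, we can write $\mu(S_0)=\theta c_{1,s}t^{-2s}/(2s)$ with $\theta\in[0,1]$. Integrate the identity above against $\mu$ and apply Lemma~\ref{lem:refl}:
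\[
L_D(F\circ\ell)(x)\geq A_0F(t)+\frac{\theta c_{1,s}}{2s}\bigg(\int_0^\infty\frac{dF(\tau)}{(t+\tau)^{2s}}-\frac{F(t)}{t^{2s}}\bigg).
\]
After an integration by parts, the right-hand side equals $A_\theta F(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Let $\ell$ be the supremum of the affine functions with unit gradient which are nonpositive on $K$. Then $\ell^+=\dist(\cdot,K)$, and the supremum is attained at each point outside $K$. Apply Proposition~\ref{prop:model} with $F(\tau)=(\tau^+)^\beta$, and Lemma~\ref{lem:1d} with constant $g$.
\end{proof}

\section{Proof of the Hopf lemma}\label{sec:hopf}

We work under the assumptions of Theorem~\ref{thm:hopf} and write $V=c^-$. A nonnegative super-solution satisfies $(-\Delta)^s_\Omega u\geq-Vu$ in $\cD'(\Omega)$.

We may replace $\omega$ by the larger modulus $s\int_1^\infty\omega(r\sigma)\sigma^{-1-s}\,d\sigma$, which satisfies the same integrability conditions by Fubini's theorem. So we can assume that
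\begin{equation}\label{slow}
\omega(r)/r^s\ \text{ is nonincreasing.}
\end{equation}
Put $\omega_1(r)=\int_0^r\omega(\sigma)\,d\sigma/\sigma$. Summing \eqref{morrey} over dyadic annuli gives
\begin{equation}\label{kato}
\int_{B_r(x)}\frac{V(y)}{|x-y|^{N-2s}}\,dy\leq C\omega_1(r)\qquad\text{whenever }B_{2r}(x)\subset\Omega.
\end{equation}

\subsection{A strong maximum principle}
The following quantitative statement does not require $u$ to be locally bounded; compare \cite[Proposition 1.7]{AFT}.

\begin{prop}\label{prop:smp}
There are $r_0,c_0>0$ with the following property. If $u\geq0$ is a distributional super-solution of \eqref{eq}, $r\leq r_0$ and $B_{4r}(x_0)\subset\Omega$, then
\[
u\geq c_0\,r^{2s}\int_{\Omega\setminus B_{2r}(x_0)}u(y)\,k(x_0-y)\,dy\qquad\text{a.e.\ in }B_{r/2}(x_0).
\]
In particular, either $u=0$ a.e., or $u$ has positive essential infimum on each compact subset of $\Omega$.
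\end{prop}

\begin{proof}
Call the integral $\mathcal T$ and write $B=B_r(x_0)$. The function $u_1=u\one_{B_{2r}(x_0)}$ satisfies $(-\Delta)^s_\Omega u_1+Vu_1\geq c_0\mathcal T$ in $\cD'(B)$. With the cut-off $\chi$ from the proof of Lemma~\ref{lem:kernel}, set
\[
w=\chi\Big(\frac{\cdot-x_0}r\Big)-\Gamma_r*(V\one_B).
\]
Then $w\leq1$, and $w\leq0$ outside a compact subset of $B$. By \eqref{kato}, $w\geq1/2$ in $B_{r/2}(x_0)$ if $r_0$ is small. Lemma~\ref{lem:kernel} and \eqref{morrey} give $(-\Delta)^s_\Omega w+Vw\leq Cr^{-2s}$ in $\cD'(B)$. For a small constant $\eps$, Lemma~\ref{lem:comp} now applies to $z=\eps r^{2s}\mathcal Tw-u_1$ with $f=-Vz$.
\end{proof}

\subsection{The barrier}
Let $h$ be given by Lemma~\ref{lem:reg}. Let $(h_i)$ be the family of all compositions of $h$ with isometries such that $\{h_i>0\}\subset\Omega$. These isometries form a compact set, so we can define
\[
\rho=\max_ih_i.
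\]
This function is bounded and Lipschitz. By \eqref{reg} it is locally semiconvex in $\{\rho>0\}$. By Definition~\ref{def:int},
\[
\{\rho>0\}\subset\Omega\subset\{\rho\geq0\}.
\]
Fix $a=(b+s)/2$, so that $b<a<s$.

\begin{lemma}\label{lem:pert}
There are $t_0,C>0$ with the following property. Let $t=\rho(x)\in(0,t_0)$ and let $F$ be as in Proposition~\ref{prop:model}. Assume that $F(\tau)\leq\Lambda(\tau/t)^a$ for $\tau\geq t$, that $F$ is $(\Lambda/t)$-Lipschitz on $[t/2,2t]$, and that $A_\theta F(t)\geq A\geq0$ for all $\theta\in[0,1]$. Then
\[
L_\Omega(F\circ\rho)(x)\geq\frac A4-C\Lambda\,\omega(t)\,t^{-2s}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: linearization.} Choose $i_0$ with $h_{i_0}(x)=t$, and let $m=|\nabla h_{i_0}(x)|$. By \eqref{reg}, $m\in[1/2,2]$ if $t_0$ is small. For each $i$ choose a unit vector $\nu_i$ with $\nabla h_i(x)=|\nabla h_i(x)|\nu_i$, and put
\[
\tilde\ell_i(y)=h_i(x)+m\,\nu_i\cdot(y-x),\qquad r=|y-x|.
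\]
If $\tilde\ell_i(y)\geq0$ or $h_i(y)\geq0$, then $-Cr\leq h_i(x)\leq t$. In that case \eqref{reg} gives
\begin{equation}\label{lin}
|h_i(y)-\tilde\ell_i(y)|\leq C_1r\,\omega(\max\{r,t\}).
\end{equation}
Define
\[
\ell_0=\tilde\ell_{i_0},\qquad\ell=\max\Big\{\ell_0,\ \sup_i\tilde\ell_i-C_1t\omega(t)\Big\},\qquad
e(r)=\begin{cases}C_2r^2\omega(t)/t&\text{if }r\leq t,\\ C_2r\omega(r)&\text{if }r\geq t.\end{cases}
\]
We claim that, for $C_2$ large,
\begin{equation}\label{two}
\ell(y)>0\ \Longrightarrow\ \rho(y)\geq\ell(y)-e(r),\qquad\qquad y\in\Omega\ \Longrightarrow\ \ell(y)\geq-e(r).
\end{equation}
For $r\geq t/2$, both implications follow from \eqref{lin}. For $r\leq t/2$, the second one holds because $\ell_0(y)\geq0$. As for the first one, the shift $C_1t\omega(t)$ absorbs the error in \eqref{lin} for the shifted functions, while $|h_{i_0}(y)-\ell_0(y)|\leq e(r)$ by the first and third bounds in \eqref{reg}.

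Let $D=\{\ell>0\}$. Since $F(\rho)=0$ outside $\Omega$, \eqref{two} yields
\begin{gather*}
\one_\Omega\big(F(\rho)-F(t)\big)\geq\one_D\big(F(\ell)-F(t)\big)-Z,\\
Z:=F(\ell)-F(\ell-e)+F(t)\one_{\{-e\leq\ell\leq0\}}.
\end{gather*}
By Proposition~\ref{prop:model}, it remains to show that $\int Z(y)k(x-y)\,dy\leq C\Lambda\omega(t)t^{-2s}$.

\emph{Step 2: the error.} For $r\leq t/8$ and $t_0$ small, both $\ell$ and $\ell-e$ lie in $[t/2,2t]$. So $Z\leq\Lambda e(r)/t$ there, and this region contributes at most $C\Lambda\omega(t)t^{-2s}$.

Next consider an annulus $\{R\leq r<2R\}$ with $R=2^jt/8$, $j\geq0$. On it, $\ell\leq t+4R$ and $e\leq\bar e:=e(2R)\leq CR\omega(R)$. We have $|\nabla\ell|=m$ a.e. Each level set of $\ell$ lies in the boundary of a convex set, so its area in $B_{2R}(x)$ is at most $CR^{N-1}$. By the coarea formula,
\begin{align*}
\int_{\{R\leq r<2R\}}Z&\leq CR^{N-1}\bigg(\int_{-\infty}^{t+4R}\big(F(\tau)-F(\tau-\bar e)\big)\,d\tau+\bar eF(t)\bigg)\\
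&\leq CR^{N-1}\,\bar e\,F(t+4R).
\end{align*}
So the annulus contributes at most $C\Lambda(R/t)^a\omega(R)R^{-2s}$. By \eqref{slow} and $a<s$, the sum over $j$ is at most $C\Lambda\omega(t)t^{-2s}$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $M>0$. For every sufficiently small $t_1>0$, set $U=\{0<\rho<t_1\}$. There are uniformly bounded continuous functions $v_\eta\geq0$ on $\R^N$, $\eta\in(0,1)$, which vanish on $\{\rho\leq0\}$ and satisfy
\begin{gather*}
v_\eta\leq2\rho^b\quad\text{and}\quad\lim_{\eta\to0}v_\eta\geq\rho^b\qquad\text{in }U,\\
(-\Delta)^s_\Omega v_\eta\leq-M\omega(\rho)\rho^{b-2s}\qquad\text{in }\cD'(U\cap\{v_\eta>0\}).
\end{gather*}
\end{lemma}

\begin{proof}
We take $v_\eta=F\circ\rho$, with $F$ vanishing on $(-\infty,0]$ and depending on a large parameter $M'$. The constants below do not depend on $M'$, $t_1$ or $\eta$. In both cases $v_\eta$ is locally semiconvex where it is positive.

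\emph{The case $s>1/2$.} Here $F$ does not depend on $\eta$. Let
\[
g(\tau)=1+M'\omega_1(\min\{\tau,t_1\}),\qquad F(\tau)=\beta\int_0^\tau\sigma^{\beta-1}g(\sigma)\,d\sigma,
\]
with $t_1<t_0$ so small that $g\leq2$. Then $\tau^\beta\leq F(\tau)\leq2\tau^\beta$. For $t<t_1$, Lemma~\ref{lem:1d} gives $A_\theta F(t)\geq c_0M'\omega(t)/t$. Lemma~\ref{lem:pert} applies with $\Lambda=Ct^\beta$ and gives $L_\Omega v_\eta\geq(c_0M'-C)\omega(\rho)\rho^{-1}$ in $U$. Since $b-2s=-1$, it suffices to take $M'$ large.

\emph{The case $s\leq1/2$.} Let $F=G^+$ on $(0,\infty)$, where
\[
g(\tau)=M'\int_0^{\min\{\tau,t_1\}}\frac{\omega(\sigma)}{\sigma^{2s}}\,d\sigma,\qquad
G(\tau)=1+\int_0^\tau\sigma^{\beta-1}g(\sigma)\,d\sigma-\eta\int_\tau^1\sigma^{\beta-1}\,d\sigma.
\]
The integral of $\sigma^{\beta-1}g$ converges at $0$ by our assumptions on $\omega$. This is where the logarithm is used when $s=1/2$. Take $t_1<\min\{t_0,1/2\}$ so small that $\int_0^{2t_1}\sigma^{\beta-1}g\leq1$. Then $G\leq2$ on $(0,t_1]$, and $\tau^\beta g(\tau)\leq C$ for all $\tau>0$. Since $\beta\leq0$, we have $G(0+)=-\infty$, so $F$ vanishes near $0$. Also $\lim_{\eta\to0}G\geq1$.

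Suppose that $t<t_1$ and $G(t)>0$. Then $\eta\int_t^{2t}\sigma^{\beta-1}\,d\sigma\leq2$, so $\eta t^\beta\leq C$. It follows that $\tau G'(\tau)=\tau^\beta(g(\tau)+\eta)\leq C$ for $\tau\geq t/2$. Hence Lemma~\ref{lem:pert} applies with $\Lambda=C$. By Lemma~\ref{lem:1d},
\[
A_\theta F(t)\geq A_\theta G(t)\geq c_0M'\omega(t)t^{-2s}.
\]
We conclude as before.
\end{proof}

\subsection{Absorbing the potential}

\begin{lemma}\label{lem:corr}
There is a bounded function $\Phi\geq0$ on $\Omega$ such that $\Phi\leq C\rho^b\omega_1(\rho)$ in $\{\rho>0\}$ and
\[
(-\Delta)^s_\Omega\Phi\geq V\rho^b-C\omega(\rho)\rho^{b-2s}\qquad\text{in }\cD'(\{\rho>0\}).
\]
\end{lemma}

\begin{proof}
Let $r(y)=\eps\rho(y)$, with $\eps\leq1/10$ so small that $r$ is $\frac1{10}$-Lipschitz. If $\rho(y)>0$, then $B_{10r(y)}(y)\subset\Omega$. If moreover $z\in B_{r(y)}(y)$, then $\rho(z)$ is comparable to $\rho(y)$ and $y\in B_{2r(z)}(z)$. Define
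\[
\Phi(x)=\int_{\{\rho>0\}}\Gamma_{r(y)}(x-y)\,\rho(y)^bV(y)\,dy.
\]
It vanishes where $\rho\leq0$, and the upper bound follows from \eqref{kato}.

Fix $x$ with $t=\rho(x)>0$. We have $t+|x-y|\leq C(r(y)+|x-y|)$. So, by Lemma~\ref{lem:kernel}, it suffices to prove that
\[
\int_{\{\rho>0\}}QV\leq C\omega(t)t^{b-2s},\qquad\text{where }Q(y)=\frac{\rho(y)^{2s+b}}{(t+|x-y|)^{N+2s}}.
\]
For $z\in B_{r(y)}(y)$ we have $Q(y)\leq CQ(z)$. Average this over $z$, and use Fubini's theorem and \eqref{morrey}:
\[
\int_{\{\rho>0\}}QV\leq C\int_{\{\rho>0\}}\frac{Q(z)}{r(z)^N}\int_{B_{2r(z)}(z)}V(y)\,dy\,dz\leq C\int_{\{\rho>0\}}\frac{\rho(z)^b\omega(\rho(z))}{(t+|x-z|)^{N+2s}}\,dz.
\]
Since $\rho(z)\leq C(t+|x-z|)$, the last integral is at most $C\int_t^\infty\sigma^{b-1-2s}\omega(\sigma)\,d\sigma$. By \eqref{slow} and $b<s$, this is at most $C\omega(t)t^{b-2s}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
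For (i), apply Lemma~\ref{lem:comp} with $O=\Omega$, $z=-u-\sigma$ and $f=Vu$, and let $\sigma\to0^+$.

For (ii), assume that $u$ is not a.e.\ zero. In Lemma~\ref{lem:barrier}, take $M$ equal to twice the constant of Lemma~\ref{lem:corr}, and $t_1$ so small that $\Phi\leq\rho^b/4$ in $U$. By Proposition~\ref{prop:smp} there is $\eps>0$, independent of $\eta$, such that $u\geq\eps v_\eta$ a.e.\ on the compact set $\{\rho\geq t_1/2\}$. For $\sigma>0$ put
\[
z=\eps(v_\eta-2\Phi)-u-\sigma,\qquad O=U\cap\{v_\eta>0\}.
\]
Then $z\leq0$ a.e.\ outside $\{v_\eta\geq\sigma/\eps\}\cap\{\rho\leq t_1/2\}$, which is a compact subset of $O$. Moreover,
\[
(-\Delta)^s_\Omega z\leq-2\eps V\rho^b+Vu\leq V(u-\eps v_\eta)\qquad\text{in }\cD'(O),
\]
and the right-hand side is nonpositive on $\{z>0\}$. Lemma~\ref{lem:comp} gives $z\leq0$. Letting $\sigma\to0$ and $\eta\to0$, we find $u\geq\eps\rho^b/2$ a.e.\ in $U$. Together with Proposition~\ref{prop:smp}, this gives
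\begin{equation}\label{rhobound}
u\geq c_0\rho^b\qquad\text{a.e.\ in }\{\rho>0\}.
\end{equation}

The function $\rho$ can be much smaller than $\delta_\Omega$, so one more step is needed. Let $x_0\in\Omega$ and $\delta=\delta_\Omega(x_0)$. The point $x_0$ lies in the closure of an interior copy of the $C^1$ set $P$. Hence $B_\delta(x_0)$ contains a ball $B$ of radius $c_1\delta$ on which $\rho\geq c_1\delta$, where $c_1>0$ does not depend on $x_0$. Take $r=c_2\delta$, with $c_2>0$ so small that $r\leq r_0$ and $r\leq c_1\delta/4$. At least half of $B$ lies outside $B_{2r}(x_0)$. By Proposition~\ref{prop:smp} and \eqref{rhobound}, $u\geq c_0\delta^b$ a.e.\ in $B_{r/2}(x_0)$, with $c_0$ independent of $x_0$. This proves \eqref{hopf}.
\end{proof}

\section{Proof of the optimality results}\label{sec:opt}

In this section $s>1/2$, so $\beta\in(0,1)$. We write $x=(x',x_N)$ and denote balls of $\R^{N-1}$ by $B'$. In each example we construct, on a domain with $0\in\partial\Omega$, a locally semiconcave function $u_0\in C(\overline\Omega)$ such that
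\begin{equation}\label{glue}
u_0\geq|x|^2\quad\text{in }\Omega,\qquad\quad(-\Delta)^s_\Omega u_0\geq cu_0\quad\text{in }\Omega\cap B_{r_1}
\end{equation}
for some $r_1>0$, where $c\leq0$. Then $u=\min\{u_0,r_1^2\}$ is a positive super-solution in all of $\Omega$. Indeed, at a point where $u<r_1^2$ we have $|x|<r_1$, and $u_0$ touches $u$ from above. At every other point $u$ attains its maximum.

\subsection{The case of a non-uniform interior ball}
We attach many thin wells to a half-space. Super-solutions can be small inside the wells, and jumps into the wells then act as a critical absorption term.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
\emph{Step 1: the domain.} Let $\eta\in(0,1/10)$ be small and put $\lambda(x)=\eta|x|$. No constant in Steps 1--3 depends on $\eta$. Choose a maximal family of disjoint balls $B'(z_j,\lambda_j)$ with $z_j\neq0$ and $\lambda_j=\eta|z_j|$.

Consider the continuous function on $[0,\infty)$ which equals $1/\eta$ on $[0,1/3]$, vanishes on $[2/3,\infty)$, and is affine in between. Round off the two corners of its graph with circular arcs of radius $1/10$, and call the result $\psi$. Thus $\psi=1/\eta$ on $[0,1/5]$ and $\psi=0$ on $[4/5,\infty)$. Let
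\[
D=\Big\{x_N>-\sum_j\lambda_j\,\psi\big(|x'-z_j|/\lambda_j\big)\Big\}.
\]
This is a Lipschitz epigraph containing $H$. Its $j$-th well has depth $|z_j|$ and radius comparable to $\lambda_j$. Write
\[
\delta=\delta_D,\qquad D_1=\{x\in D:x_N\geq2\lambda(x)\},\qquad D_2=D\setminus D_1.
\]
We need three properties:
\begin{enumerate}[label=(\alph*)]
\item at each $z\in\partial D\setminus\{0\}$ there are interior and exterior tangent balls of radius $c_0\lambda(z)$;
\item $x_N^+\leq\delta(x)\leq\min\{|x|,\ x_N^++C\lambda(x)\}$ in $D$;
\item $\int_{D\setminus H}k(x-y)\,dy\geq c_0x_N^{-2s}$ for $x\in D_1$.
\end{enumerate}
The first two follow directly from the construction. For (c), take a ball of radius $x_N$ inside $B'(x',4x_N)$ on which $2x_N\leq|y'|\leq5|x|$. By maximality it is covered by balls $B'(z_j,3\lambda_j)$ with $x_N\leq|z_j|\leq10|x|$. For these $j$ we have $\lambda_j\leq5x_N$. The corresponding cylinders $B'(z_j,\lambda_j/5)\times(-x_N,0)$ are disjoint and lie in $(D\setminus H)\cap B_{Cx_N}(x)$. Their total volume is at least $c_0x_N^N$, which gives (c).

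\emph{Step 2: the main term.} Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\gamma\in(\beta,1)$ put $W=(x_N^+)^\gamma\chi(x_N/\lambda)$. At points of $D_1$, the function $(x_N^+)^\gamma$ touches $W$ from above. So \eqref{power} and (c) give $L_DW\leq(\mathcal C(\gamma)-c_0)x_N^{\gamma-2s}$ in $D_1$. Fix $\gamma>\beta$ so close to $\beta$ that this coefficient is negative.

For $x\in D_2$, we have $|D^2W|\leq C\lambda(x)^{\gamma-2}$ in $B_{\lambda(x)}(x)$, and $0\leq W(y)\leq(2\lambda(x)+|y-x|)^\gamma$ for all $y$. Also, $W(x)=0$ unless $\delta(x)\geq\lambda(x)$. Hence $L_DW=L_{\R^N}W+\kappa_DW\leq C\lambda^{\gamma-2s}$ in $D_2$. In view of (b),
\begin{equation}\label{W}
L_DW\leq-c_0\delta^{\gamma-2s}\quad\text{in }D_1,\qquad\quad L_DW\leq C\delta^{\gamma-2s}\quad\text{in }D_2.
\end{equation}

\emph{Step 3: the corrector.} Let $\alpha=\beta/2$ and
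\[
Y=\min\{\lambda^\gamma,Y_0\},\qquad Y_0=\eps^{-\alpha}\lambda^{\gamma-\alpha}\delta^\alpha.
\]
We claim that, for a small fixed $\eps\in(0,1)$ and all small $\eta$,
\begin{equation}\label{Y}
L_DY\leq C\eta^\gamma\delta^{\gamma-2s}\quad\text{in }D_1,\qquad\quad L_DY\leq-c_0\delta^{\gamma-2s}\quad\text{in }D_2.
\end{equation}

Suppose first that $\delta(x)<\eps\lambda(x)$, so that $x\in D_2$ and $Y(x)=Y_0(x)\geq\delta(x)^\gamma$. The rescaled function $w\mapsto Y_0(x+\delta(x)w)/Y_0(x)$ is bounded by $(1+|w|)^\gamma$. By (a), its second differences at $0$ are bounded by $C|w|^2$. Also by (a), as $\delta(x)/\lambda(x)\to0$ the rescaled domains converge to $\{w_N>-1\}$ and the rescaled functions converge to $(1+w_N)^\alpha$. This holds after a rotation, and uniformly in $\eta$. Since $\mathcal C(\alpha)<0$, dominated convergence shows that, for $\eps$ small,
\[
L_DY(x)\leq L_DY_0(x)\leq-c_0Y_0(x)\delta(x)^{-2s}\leq-c_0\delta(x)^{\gamma-2s}.
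\]
We fix such an $\eps$.

Suppose now that $\delta(x)\geq\eps\lambda(x)$. Then
\[
L_DY(x)=L_D\lambda^\gamma(x)-\int_D(\lambda^\gamma-Y)(y)\,k(x-y)\,dy.
\]
To bound the first term, use Taylor's formula in $B_{\delta(x)/2}(x)$, and $|y|^\gamma-|x|^\gamma\leq|x|^{\gamma-1}|y-x|$ outside it. This gives
\[
L_D\lambda^\gamma\leq C\eta^\gamma|x|^{\gamma-1}\delta^{1-2s}\leq C\eta^\gamma\delta^{\gamma-2s}.
\]
The integral is nonnegative, which settles the case $x\in D_1$. If $x\in D_2$, then $\delta(x)$ is comparable to $\lambda(x)$. By (a), within distance $C\lambda(x)$ of $x$ there is a ball in $D$ of radius $c_0\lambda(x)$ on which $\delta\leq\eps\lambda/2$. So the integral is at least $c_0\delta(x)^{\gamma-2s}$, and \eqref{Y} follows for $\eta$ small.

\emph{Step 4: conclusion.} By \eqref{W} and \eqref{Y}, choosing first $A$ large and then $\eta$ small, we obtain
\[
L_D(W+AY)\leq-c_0\delta^{\gamma-2s}\qquad\text{in }D.
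\]
Take a smooth bounded convex subdomain of $H$ which contains $H\cap B_3$, and attach to it the wells with $|z_j|\leq2$. The resulting domain $\Omega\subset D$ satisfies (i), and $\Omega\cap B_1=D\cap B_1$. Let $u_0=W+AY+|x|^2$. It is locally semiconcave, because $\delta$ is. Near the origin,
\[
L_\Omega u_0\leq-c_0\delta^{\gamma-2s}+C+C\delta^{1-2s}\leq0,
\]
since $\gamma<1$. So \eqref{glue} holds with $c=0$. Finally, $u_0\leq C|x|^\gamma$ in $\Omega$, and $\delta_\Omega(re_N)=r$ for small $r$.
\end{proof}

\subsection{The case of a non-Dini modulus}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
Multiplying $\omega$ by a small constant, we may assume that $\omega\leq\eps_1$, where $\eps_1\leq1/8$ is a small number depending only on $N$ and $s$. In case (i) let $\phi(x')=\int_0^{|x'|}\omega(\sigma)\,d\sigma$. In case (ii) let $\phi=0$. In both cases $\phi$ is convex and $\eps_1$-Lipschitz. Set
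\[
D=\{x_N>\phi(x')\},\qquad v(x)=\big((x_N-\phi(x'))^+\big)^\beta,\qquad J(r)=\int_r^\infty\frac{\omega(\sigma)}{\sigma^2}\,d\sigma.
\]
Note that $\omega(r)/r\leq J(r)\leq1/r$, and that $J(Kr)\geq J(r)/K$ for $K\geq1$. In Steps 1 and 2 we fix $x\in D$ and write $r=|x|$ and $t=x_N-\phi(x')\leq r$.

\emph{Step 1: in case \textup{(i)}, $L_Dv(x)\leq-c_0J(r)$.} Let $\phi_0\leq\phi$ be the affine function tangent to $\phi$ at $x'$. By \eqref{power}, the quantity $L_Dv(x)$ would vanish if $\phi$ were replaced by $\phi_0$. Subtracting, and integrating first along vertical lines, we get
\[
L_Dv(x)=\int_{\R^{N-1}}\int_{\phi_0(y')-x_N}^{\phi(y')-x_N}\Psi_\xi'(\sigma)\,d\sigma\,dy',\qquad
\Psi_\xi(\sigma)=\int_0^\infty(\tau^\beta-t^\beta)\,k(\xi,\tau+\sigma)\,d\tau,
\]
where $\xi=y'-x'$. In the range of integration, $|\sigma+t|\leq\eps_1|\xi|$. An integration by parts gives
\[
\Psi_\xi'(\sigma)=t^\beta k(\xi,\sigma)-\beta\int_0^\infty\tau^{\beta-1}k(\xi,\tau+\sigma)\,d\tau.
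\]
Suppose that $|\xi|\geq Kt$, with $K=K(N,s)$ large. Keeping only $\tau\in(0,|\xi|)$, we get $\Psi'_\xi(\sigma)\leq-c_0|\xi|^{-N-1}$. Suppose instead that $|\xi|\leq Kt$, and take $\eps_1\leq1/(2K)$. Then $\sigma\leq-t/2$, so $|\tau+\sigma|\leq|\sigma|$ for $\tau\in(0,t)$, and hence $\Psi_\xi'(\sigma)\leq0$. Therefore
\[
L_Dv(x)\leq-c_0\int_{\{|y'|\geq(K+1)r\}}\frac{\phi(y')-\phi_0(y')}{|y'|^{N+1}}\,dy'\leq-c_0J(r).
\]
In the last step we used that $\phi(y')\geq|y'|\omega(|y'|)/2$, and that the spherical means of $\phi_0$ equal $\phi_0(0)\leq0$.

\emph{Step 2: a slowly vanishing factor.} For $\eps\in(0,1/4)$ define
\[
E(\sigma)=\exp\Big(\eps\int_1^\sigma\frac{\omega(\tau)}\tau\,d\tau\Big),\qquad q(y)=2|y|-y_N,\qquad\zeta=E\circ q.
\]
Then $E(0+)=0$, because $\omega$ is not Dini. Also $E(\sigma)/\sigma^\eps$ is nonincreasing, and $|y|\leq q(y)\leq3|y|$. We have
\[
L_D(v\zeta)(x)=\zeta(x)L_Dv(x)+\mathcal R,\qquad\mathcal R=P.V.\int_{\R^N}v(y)\big(\zeta(y)-\zeta(x)\big)k(x-y)\,dy.
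\]
We claim that, in both cases and with $C$ independent of $\eps$,
\begin{equation}\label{comm}
\mathcal R\leq C\eps E(r)J(r).
\end{equation}
Put $I(r)=\int_r^\infty E(\sigma)\omega(\sigma)\sigma^{-2}\,d\sigma$. Integrating by parts and using $J(\sigma)\leq1/\sigma$, we find $I\leq EJ+\eps I$. So $I\leq2EJ$.

Since $v(y)\leq|y|^\beta$, the region $|y-x|\geq r/2$ contributes to $\mathcal R$ at most
\[
C\int_{\R^N}\frac{\big(E(3|y|)-E(r)\big)^+}{|y|^{N+1}}\,dy\leq C\int_r^\infty\frac{E'(\sigma)}\sigma\,d\sigma=C\eps I(r).
\]
In $B_{r/2}(x)$ we have $|D^2\zeta|\leq C\eps E(r)\omega(r)/r^2$ a.e., because $0\leq\omega'(\sigma)\leq\omega(\sigma)/\sigma$. So the Taylor remainder of $\zeta$ contributes at most $C\eps E(r)\omega(r)/r$. The linear term of the expansion contributes $E'(q(x))\,\nabla q(x)\cdot X$, where
\[
X=P.V.\int_{\{|w|<r/2\}}v(x+w)\,w\,k(w)\,dw,\qquad0\leq E'(q(x))\leq C\eps E(r)\frac{\omega(r)}r.
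\]
It remains to show that $\nabla q(x)\cdot X\leq C$.

The region $|w|<t/4$ contributes $O(1)$ to $X$, since there $|v(x+w)-v(x)|\leq Ct^{\beta-1}|w|$. For the remaining $w$ we use $|v(x+w)-(w_N^+)^\beta|\leq t^\beta+(\eps_1|w|)^\beta$. This gives, with $c_*=c_*(N,s)>0$,
\[
X=\big(c_*e_N+O(\eps_1^\beta)\big)\log(2r/t)+O(1).
\]
If $t\geq r/8$, then $X=O(1)$. Otherwise $x_N\leq r/4$, so $\partial_Nq(x)\leq-1/2$, while $|\nabla q|\leq3$. For $\eps_1$ small, the logarithmic term of $\nabla q(x)\cdot X$ is then negative. This proves \eqref{comm}.

\emph{Step 3: conclusion.} Let
\[
\Omega=\big\{x_N>\phi(x')+((|x|-1)^+)^2\big\},\qquad u_0=v\zeta+|x|^2.
\]
The domain $\Omega$ is bounded and convex, and it coincides with $D$ in $B_1$. It is of class $C^{1,\omega}$ in case (i), and of class $C^{1,1}$ in case (ii). The function $u_0$ is locally semiconcave in $\Omega$, and $u_0(re_N)=o(r^\beta)$ as $r\to0$. So we only need to verify \eqref{glue}.

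The inner normal $n$ of $\Omega$ satisfies $z\cdot n(z)\leq0$ on $\partial\Omega$, by convexity. Hence $x\cdot n(z)\leq|x-z|$, and the divergence theorem gives
\[
L_\Omega|x|^2\leq C+C\int_{\partial\Omega}\frac{x\cdot n(z)}{|x-z|^{N+2s-2}}\,d\mathcal H^{N-1}(z)\leq C+C\int_{\partial\Omega}\frac{d\mathcal H^{N-1}(z)}{|x-z|^{N+2s-3}}\leq C.
\]
It follows that $L_\Omega u_0\leq L_D(v\zeta)+C$ in $\Omega\cap B_{1/2}$.

In case (i), Steps 1 and 2 with $\eps$ small give $L_\Omega u_0\leq-c_0E(r)J(r)+C$. As $r\to0$, the quantity $\eps I(r)$ increases to $\int_0^\infty E'(\sigma)\,d\sigma/\sigma$. This integral is infinite, since it is at least $E(\tau)/\tau\geq\tau^{\eps-1}$ for every $\tau<1$. So $EJ\geq I/2\to\infty$, and \eqref{glue} holds with $c=0$.

In case (ii), $L_Dv=0$ and $J(r)\leq2\omega(r)/r$. Hence $L_\Omega u_0\leq C\eps E(r)\omega(r)/r+C$. Near the origin $\delta_\Omega=x_N$, and so
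\[
\frac{\omega(\delta_\Omega)}{\delta_\Omega^{2s}}\,u_0\geq E(r)\frac{\omega(x_N)}{x_N}\geq E(r)\frac{\omega(r)}r\geq c_0r^{\eps-1/2}.
\]
The last quantity tends to infinity as $r\to0$. Thus \eqref{glue} holds with $c=-\omega(\delta_\Omega)\delta_\Omega^{-2s}$, provided $\eps$ is small.
\end{proof}

\end{document}
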